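\documentclass[reqno,11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\usepackage[left=3.2cm,right=3.2cm,bottom=4cm]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Sch}{\mathcal{S}}
\newcommand{\mmd}{\,\mathrm{d}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}{Question}

\title[A short proof of Fourier uniqueness for powers]{A short proof of Fourier uniqueness\\ for powers of integers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the uniqueness theorem of Ramos and Sousa, valid in the whole range $\alpha+\beta<1$: a Schwartz function which vanishes at the points $\pm n^\alpha$, and whose Fourier transform vanishes at the points $\pm n^\beta$, is zero. The logarithmic case of their theorem is also covered. Using only Rolle's theorem and Fourier inversion, we show that one moment of such a function is at most a quarter of itself.
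\end{abstract}
\maketitle

\section{Introduction}

For $f$ in the Schwartz class $\Sch(\R)$, write
\[
\widehat f(\xi)=\int_\R f(x)e^{-2\pi i x\xi}\mmd x .
\]
This note concerns the following form of the uncertainty principle.

\begin{question}
How dense must the zeros of $f$ and of $\widehat f$ be in order to force $f\equiv0$?
\end{question}

That discrete sets of zeros can suffice was discovered by Radchenko and Viazovska \cite{RV}, who used modular forms to recover an even Schwartz function from the values of $f$ and $\widehat f$ at the points $\sqrt n$, $n\ge0$. Ramos and Sousa \cite{RS} then found an analytic approach to other sequences. The statement we shall prove contains their main theorem.

\begin{theorem}\label{th:main}
Let $0<\alpha,\beta<1$ and $f\in\Sch(\R)$. Each of the following conditions implies $f\equiv0$.
\begin{itemize}
\item[(A)] $f(\pm\log(n+1))=\widehat f(\pm n^\alpha)=0$ for all $n\in\N$.\footnote{The arXiv statement of \cite[Theorem 1(A)]{RS} omits the hat. The proof given there uses $\widehat f$, and without the hat a bump function supported between two nodes would be a counterexample.}
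\item[(B)] $\alpha+\beta<1$, and $f(\pm n^\alpha)=\widehat f(\pm n^\beta)=0$ for all $n\in\N$.
\end{itemize}
\end{theorem}

In \cite{RS}, part (B) is obtained under the further restriction
\[
\alpha+\frac{\beta}{1-\alpha-\beta}<1\qquad\text{or}\qquad \beta+\frac{\alpha}{1-\alpha-\beta}<1,
\]
and the full range is conjectured. The proof locates zeros of successive derivatives, improves the decay of $f$ and $\widehat f$ through two iteration schemes, continues one of the two functions to an entire function, and applies Hadamard's theorem.

The conjecture was settled by Kulikov, Nazarov and Sodin \cite{KNS}, as a consequence of a sharp density theorem. They use Poincar\'e--Wirtinger inequalities to place $f$ in a Gelfand--Shilov space, and finish with the theory of entire functions. They also give a very short argument \cite[Theorem 1A]{KNS} for a model case, in which \emph{every} gap between zeros is small, including those near the origin. If only the distant gaps are controlled, that argument leaves a finite-dimensional space of possible exceptions, and they remark that they found no short way to eliminate it. The real-variable uniqueness theorems of Adve \cite{Adve} and Lysen \cite{Lysen} likewise need zeros near the origin, and otherwise yield finite dimensionality. More recently, Jensen, Pilod and Ramos \cite{JPR} treated Schr\"odinger equations in a smaller range of exponents, by proving strong decay and then invoking a Morgan-type uncertainty principle.

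Our proof needs no iteration, no complex analysis and no auxiliary uncertainty principle. To treat (A) and (B) together, call a set $Z\subset\R$ \emph{$\alpha$-dense}, where $0<\alpha<1$, if there is an integer $n_0\ge1$ such that both $Z$ and $-Z$ meet the interval $[n^\alpha,(n+1)^\alpha)$ for every integer $n\ge n_0$.

\begin{theorem}\label{th:dense}
Let $\alpha,\beta>0$ and $\alpha+\beta<1$. If $f\in\Sch(\R)$ vanishes on an $\alpha$-dense set and $\widehat f$ vanishes on a $\beta$-dense set, then $f\equiv0$.
\end{theorem}

Theorem \ref{th:dense} also follows from \cite{KNS}, so the contribution of this note is the proof. Two of its ideas are borrowed. Bounding $f$ by moments of $\widehat f$, through Rolle's theorem and Fourier inversion, comes from \cite{RS}. Playing two opposite moment inequalities against each other comes from the model case in \cite{KNS}. What we add is to use $k$ zeros at once, at \emph{every} point of the line, for a single large $k$. A bounded region without zeros is then harmless.

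\subsection{Organisation and notation}
Section \ref{sec:prelim} recalls a calculus lemma. Theorem \ref{th:dense} is proved in Section \ref{sec:proof}, and Theorem \ref{th:main} is deduced from it in Section \ref{sec:AB}. Section \ref{sec:remarks}, which the proofs do not use, discusses the scope of the method. As in \cite{RS}, we denote the moments of $g\in\Sch(\R)$ by
\[
I_k(g)=\int_\R|x|^k|g(x)|\mmd x .
\]
They are finite, and Fourier inversion gives $\|g^{(k)}\|_\infty\le(2\pi)^kI_k(\widehat g)$. Functions may be complex-valued.

\section{Preliminaries}\label{sec:prelim}

The following is the classical remainder estimate for Lagrange interpolation \cite[\S3.1]{Davis}. Estimates relating zeros to high derivatives have a long history in the theory of quasianalytic functions; see \cite{Hirschman,NSV}.

\begin{lemma}\label{lem:rolle}
If $g\in\Sch(\R)$ has $k\ge1$ distinct zeros in $(x,x+r]$, then
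\[
|g(x)|\le\frac{(2\pi r)^k}{k!}\,I_k(\widehat g).
\]
\end{lemma}

\begin{proof}
After multiplying $g$ by a constant of modulus one, we may assume $g(x)\ge0$. Let $z_1,\dots,z_k$ be the zeros and put $P(y)=\prod_{i=1}^k(z_i-y)$, so that $0<P(x)\le r^k$. The real function
\[
y\longmapsto \operatorname{Re}g(y)-\frac{g(x)}{P(x)}P(y)
\]
vanishes at the $k+1$ points $x,z_1,\dots,z_k$. By Rolle's theorem, its $k$-th derivative vanishes somewhere. Hence $k!\,g(x)/P(x)\le\|g^{(k)}\|_\infty\le(2\pi)^kI_k(\widehat g)$.
\end{proof}

\section{Proof of Theorem \ref{th:dense}}\label{sec:proof}

\subsection{From zeros to moments}

\begin{lemma}\label{lem:moment}
Let $g\in\Sch(\R)$ vanish on an $\alpha$-dense set, with $n_0$ as in the definition. If the integers $j\ge0$ and $k\ge n_0$ satisfy $\alpha(j+k+2)\le k$, then
\begin{equation}\label{eq:moment}
I_j(g)\le 2\pi\,(6\pi e)^k\,k^{\alpha(j+k+2)-k}\,I_k(\widehat g).
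\end{equation}
\end{lemma}

\begin{proof}
Given $x\in\R$, put $t=|x|^{1/\alpha}$ and $T=t+3k$. Suppose first that $x\ge0$. The interval $(t+k,T)$ contains the $k$ intervals $[n,n+1)$ with $\lfloor t\rfloor+k<n\le\lfloor t\rfloor+2k$, and each such $n$ exceeds $n_0$. So $g$ has $k$ distinct zeros in $(x,T^\alpha)$. Since $(t/T)^\alpha\ge t/T$, the length of this interval is
\[
T^\alpha-t^\alpha\le T^\alpha-tT^{\alpha-1}=3kT^{\alpha-1}.
\]
Lemma \ref{lem:rolle} and the inequality $k!\ge(k/e)^k$ now give
\begin{equation}\label{eq:pointwise}
|g(x)|\le(6\pi e)^k\,T^{(\alpha-1)k}\,I_k(\widehat g).
\end{equation}
The same bound holds for $x<0$, by considering $g(-\,\cdot)$.

As $T^\alpha\ge\max(1,|x|)$, we have $(1+x^2)|x|^j\le2T^{\alpha(j+2)}$. Therefore
\[
|x|^j|g(x)|\le\frac{2}{1+x^2}\,(6\pi e)^k\,T^{\alpha(j+k+2)-k}\,I_k(\widehat g).
\]
The exponent of $T$ is nonpositive and $T\ge k$, so we may replace $T$ by $k$. Integration in $x$ yields \eqref{eq:moment}.
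\end{proof}

\subsection{Comparing the two sides}
Let $f$ be as in Theorem \ref{th:dense}. Since $\alpha+\beta<1$, there is a rational number $\theta$ with $\alpha<\theta<1-\beta$. Set
\[
k=\theta N,\qquad j=(1-\theta)N,
\]
where $N$ is a large multiple of the denominator of $\theta$. Then
\[
\alpha(j+k+2)-k=2\alpha-\Bigl(1-\frac\alpha\theta\Bigr)k,
\qquad
\beta(j+k+2)-j=2\beta-\Bigl(1-\frac\beta{1-\theta}\Bigr)j,
\]
and both expressions in large parentheses are positive constants. For large $N$, we may thus apply Lemma \ref{lem:moment} to $f$ with parameters $(\alpha,j,k)$, and to $\widehat f$ with parameters $(\beta,k,j)$.

For every $c>0$, we have $(6\pi e)^m\,m^{2-cm}\to0$ as $m\to\infty$. Hence, in both applications, the factor in front of the moment on the right of \eqref{eq:moment} tends to $0$ as $N\to\infty$. Fix $N$ so that both factors are at most $\frac12$. Since the Fourier transform of $\widehat f$ is $f(-\,\cdot)$, we obtain
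\[
I_j(f)\le\tfrac12\,I_k(\widehat f)\le\tfrac14\,I_j(f).
\]
As $I_j(f)$ is finite, it is zero, and so $f\equiv0$. \qed

\section{Proof of (A) and (B)}\label{sec:AB}

The set $\{\pm n^\alpha:n\in\N\}$ is $\alpha$-dense by definition, so (B) is a special case of Theorem \ref{th:dense}.

For (A), fix $0<\gamma<1-\alpha$. The exponential function maps $[n^\gamma,(n+1)^\gamma)$ onto an interval of length at least $\gamma(n+1)^{\gamma-1}e^{n^\gamma}$, which tends to infinity. For large $n$, the image therefore contains an integer $m+1$ with $m\ge1$. Thus $\{\pm\log(m+1):m\in\N\}$ is $\gamma$-dense, and Theorem \ref{th:dense} applies with the exponents $(\gamma,\alpha)$. \qed

\section{Remarks and complements}\label{sec:remarks}

\subsection{Why no iteration is needed}
The counterpart of \eqref{eq:pointwise} in \cite{RS} is obtained one derivative at a time. It carries a factor $(k+1)!$, and it is proved only for large $|x|$. The central interval then contributes an additive term to the moment inequalities, so that they bound the growth of the moments without forcing them to vanish.

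In \eqref{eq:pointwise}, the $k!$ from Lemma \ref{lem:rolle} cancels the factor $k^k$ that comes from the spread of $k$ zeros. Moreover, the estimate holds near the origin, where it uses zeros at distance comparable to $k^\alpha$. This is why \eqref{eq:moment} has no additive term.

\subsection{Generalisations}

\subsubsection{Other sets of zeros}
Let $(\lambda_i)_{i\in\mathbb Z}$ be increasing, with $\lambda_i\to\pm\infty$ as $i\to\pm\infty$, and suppose that $\lambda_{i+1}-\lambda_i=O(|\lambda_i|^{1-1/\alpha})$ as $|i|\to\infty$. For $\alpha<\alpha'<1$, the gaps near $\pm n^{\alpha'}$ have length $O(n^{\alpha'-\alpha'/\alpha})=o(n^{\alpha'-1})$, so the sequence is $\alpha'$-dense. As the condition $\alpha+\beta<1$ is open, Theorem \ref{th:dense} holds for zero sets satisfying such gap conditions with exponents $\alpha$ and $\beta$. In particular, it covers the nodes $\pm an^\alpha$ and $\pm bn^\beta$ for all $a,b>0$.

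\subsubsection{Spheres in higher dimensions}
Let $\alpha+\beta<1$ and $f\in\Sch(\R^d)$. Suppose that $f$ vanishes on the spheres $|x|=n^\alpha$ and $\widehat f$ on the spheres $|\xi|=n^\beta$, for all large $n$. Then $f\equiv0$. Indeed, define $I_k$ by integrating over $\R^d$. For each unit vector $\omega$, the $k$-th derivative of $s\mapsto f(s\omega)$ is bounded by $(2\pi)^kI_k(\widehat f)$, so \eqref{eq:pointwise} holds for $f$ on all of $\R^d$. Using $1+|x|^{d+1}$ in place of $1+x^2$ gives \eqref{eq:moment} with $j+k+d+1$ in place of $j+k+2$, and with a dimensional constant in place of the leading $2\pi$. The rest of the proof is unchanged. For radial $f$ and the smaller range of exponents, an argument using Hankel transforms is outlined in \cite{RS}.

\subsection{The critical line}
Theorem \ref{th:dense} fails at $\alpha=\beta=\frac12$, because there is a nonzero Schwartz function that vanishes, together with its Fourier transform, at all the points $\pm\sqrt n$ \cite{RV}. On the line $\alpha+\beta=1$, uniqueness depends on the constants in the gap conditions, and the threshold was determined in \cite{KNS}. Our argument does not recover that finer result. The two applications of Lemma \ref{lem:moment} together require $(\alpha+\beta)(j+k+2)\le j+k$, which is impossible on this line.

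\begin{question}
Can the sharp uniqueness theorem of \cite{KNS} also be proved by comparing one moment of $f$ with one moment of $\widehat f$?
\end{question}

\end{document}
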